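\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\gh}{\widehat{g}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of \\ Meshulam's Uncertainty Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a nonzero complex function on an abelian group of order $n$,
with Fourier transform $\fh$. We give a short, self-contained proof of
the following result of Meshulam.

\medskip\noindent
{\bf Theorem:} If $k=|\supp(f)|$ lies between consecutive divisors
$d_1<d_2$ of $n$, then
\[
|\supp(\fh)|\ge \frac{n}{d_1d_2}(d_1+d_2-k).
\]
We bound $a|\supp(f)|+b|\supp(\fh)|$ for all positive weights $a,b$ at
once. Factoring out a subgroup of prime order $p$ then just multiplies
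one of the two weights by $p$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is an abelian group of finite order $n$, its group of
characters is $\widehat G$, and $L(G)$ is the space of functions
$G\to\mathbb{C}$. The Fourier transform of $f\in L(G)$ is
$\fh(\chi)=\sum_{x\in G}f(x)\chi(-x)$. The characters form a basis of
$L(G)$, in which
\[
f=\frac1n\sum_{\chi\in\widehat G}\fh(\chi)\,\chi .
\]
We write $\supp$ for the set on which a function is nonzero, so
$|\supp(\fh)|$ is the number of characters that occur in $f$.

Every nonzero $f$ satisfies $|\supp(f)|\cdot|\supp(\fh)|\ge n$ (see
e.g.\ \cite{DS}). For groups of prime order there is a much stronger
bound, found by Bir\'o (see \cite{BL}) and independently by Tao. It is
a form of Chebotarev's theorem on roots of unity.

\begin{theorem}[\cite{Tao}]\label{prime}
Let $H$ be a group of prime order $p$. A nonzero linear combination of
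$t$ distinct characters of $H$ is nonzero at $p+1-t$ or more points.
\end{theorem}

In answer to a question of Tao, Meshulam extended this to all finite
abelian groups.

\begin{theorem}[\cite{M}]\label{main}
Let $0\ne f\in L(G)$ and $k=|\supp(f)|$. Suppose that
$d_1\le k\le d_2$, where $d_1,d_2$ are divisors of $n$, possibly equal,
with no divisor of $n$ strictly between them. Then
\begin{equation}\label{e:main}
|\supp(\fh)|\ge \frac{n}{d_1d_2}(d_1+d_2-k).
\end{equation}
\end{theorem}

The proof in \cite{M} has two ingredients besides Theorem \ref{prime}.
The first compares the extremal support sizes on $G$, $H$ and $G/H$ by
factoring the Fourier transform along a subgroup $H$. The second is a
submultiplicativity property of the right side of \eqref{e:main}, which
is checked in three cases with two subcases each. Krahmer, Pfander and
Rashkov \cite{KPR} streamlined the first ingredient. (They also mention
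a non-inductive proof, their reference [LM05], which I have not been
able to consult.) Bir\'o and Lev \cite{BL} gave a short argument for
$G=\Z_p^2$, where they write \eqref{e:main} as a linear inequality with
fixed weights.

In this note we prove Theorem \ref{main} with no submultiplicativity
property and no formula for factoring the transform. The idea is to
induct on a linear inequality whose weights are free to change.

\begin{proposition}\label{weights}
For any $0\ne f\in L(G)$ and any real $a,b>0$ there are positive
integers $d,e$ such that $de=n$ and
\[
a\,|\supp(f)|+b\,|\supp(\fh)|\ge ad+be .
\]
\end{proposition}

\noindent{\bf Remark:} The proposition expresses, through supporting
lines, Tao's convex hull formulation of Theorem \ref{main} recorded in
\cite{M}. The choice of a smallest class in its proof is Meshulam's
pigeonhole step, applied to $\fh$ instead of $f$; compare also
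\cite[Lemma 1]{BL}. What is added here is the induction with variable
weights, one prime at a time.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $a=1$ and $b=d_1d_2/n$ in Proposition \ref{weights}. The resulting
divisor $d$ does not lie strictly between $d_1$ and $d_2$, so
\[
k+\frac{d_1d_2}{n}\,|\supp(\fh)|\ \ge\ d+\frac{d_1d_2}{d}
\ =\ d_1+d_2+\frac{(d-d_1)(d-d_2)}{d}\ \ge\ d_1+d_2 .
\]
This is \eqref{e:main}.
\end{proof}

Section \ref{s:quot} derives Proposition \ref{weights} from Theorem
\ref{prime}. The latter is quoted in \cite{M}; to keep the note
self-contained we recall a known proof in Section \ref{s:prime}.
Section \ref{s:rem} comments on the convex hull formulation.

\section{Factoring Out a Subgroup of Prime Order}\label{s:quot}

\begin{proof}[\bf Proof of Proposition \ref{weights}]
We use induction on $n$, for all weights simultaneously. If $n=1$, take
$d=e=1$. Otherwise let $H\le G$ be a subgroup of prime order $p$.

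Write $f=\sum_{\chi\in S}c_\chi\chi$ with $S=\supp(\fh)$. Sort the
characters in $S$ by their restrictions to $H$, obtaining $t$ nonempty
classes, where $1\le t\le p$. Dividing $f$ by a character changes
neither support size, so we may assume that a smallest class $S_0$ is
the one with trivial restriction. Its members are then distinct
characters of $G/H$. Hence $g=\sum_{\chi\in S_0}c_\chi\chi$ is a nonzero
function on $G/H$, and
\begin{equation}\label{e:spec}
|\supp(\fh)|\ \ge\ t\,|S_0|\ =\ t\,|\supp(\gh)| .
\end{equation}

For fixed $x\in G$, the function
$z\mapsto f(x+z)=\sum_{\chi\in S}c_\chi\chi(x)\chi(z)$ on $H$ is a
combination of $t$ distinct characters of $H$, and the trivial character
has coefficient $g(x+H)$. By Theorem \ref{prime}, every coset $x+H$ at
which $g$ is nonzero therefore contains at least $p+1-t$ points of
$\supp(f)$. Thus
\begin{equation}\label{e:supp}
|\supp(f)|\ \ge\ (p+1-t)\,|\supp(g)| .
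\end{equation}

Put $A=a|\supp(g)|$ and $B=b|\supp(\gh)|$. An affine function of
$t\in[1,p]$ is smallest at an endpoint, so \eqref{e:spec} and
\eqref{e:supp} give
\[
a\,|\supp(f)|+b\,|\supp(\fh)|\ \ge\ (p+1-t)A+tB\ \ge\
\min\{pA+B,\ A+pB\}.
\]
The induction hypothesis for $g$, with the weights $(pa,b)$ and
$(a,pb)$, yields factorizations $n/p=de=d'e'$ such that
\[
pA+B\ge a(pd)+be ,\qquad A+pB\ge ad'+b(pe') .
\]
Since $(pd)e=d'(pe')=n$, both bounds have the required form.
\end{proof}

\section{Groups of Prime Order}\label{s:prime}

The argument in this section is essentially that of Frenkel \cite{F};
see also Goldstein, Guralnick and Isaacs \cite{GGI}.

\begin{proof}[\bf Proof of Theorem \ref{prime}]
Let $H=\Z_p$ and $\omega=e^{2\pi i/p}$. The given combination is
$x\mapsto Q(\omega^x)$, where $Q(X)=\sum_{m\in M}c_mX^m\ne0$ and
$M\subseteq\{0,\dots,p-1\}$ has $t$ elements. Suppose, for a
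contradiction, that $Q$ vanishes at $t$ distinct powers
$\zeta_1,\dots,\zeta_t$ of $\omega$.

These conditions are homogeneous linear equations for the $c_m$ over
$\mathbb{Q}(\omega)$, so we may replace $(c_m)$ by a nonzero solution
with entries in $R=\Z[\omega]$. The ring $R$ is a Noetherian domain, and
\[
R/(1-\omega)\cong\Z[X]/(1+X+\dots+X^{p-1},\,1-X)\cong\F_p .
\]
After cancelling the largest common power of $1-\omega$, we may assume
that the images $\bar c_m\in\F_p$ are not all zero.

The monic polynomial $\prod_i(X-\zeta_i)$ divides $Q$ in $R[X]$, so
$(X-1)^t$ divides $\sum_m\bar c_mX^m$ in $\F_p[X]$. Applying
$(X\frac{d}{dX})^j$ and setting $X=1$, we get
\[
\sum_{m\in M}\bar c_m\,m^j=0\qquad(0\le j<t),
\]
with $0^0=1$. The $t$ elements of $M$ are distinct modulo $p$, so this
Vandermonde system forces every $\bar c_m$ to vanish, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{s:rem}

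For every factorization $n=de$, the indicator function of a subgroup of
order $d$ has support sizes $(d,e)$. Proposition \ref{weights} thus says
that, whatever the weights, $a|\supp(f)|+b|\supp(\fh)|$ is minimized
over nonzero $f$ by the indicator function of a subgroup.

The proof also gives an explicit convex combination of the points
$(d,n/d)$ that lies below $(|\supp(f)|,|\supp(\fh)|)$ in both
coordinates. Write $n=p_1\cdots p_r$ as a product of primes. Iterating
\eqref{e:spec} and \eqref{e:supp} produces integers $1\le t_i\le p_i$
with
\[
|\supp(f)|\ge\prod_{i=1}^r(p_i+1-t_i),\qquad
|\supp(\fh)|\ge\prod_{i=1}^r t_i .
\]
Let $D_i\in\{1,p_i\}$ be independent random variables with means
$p_i+1-t_i$. Then $p_i/D_i=p_i+1-D_i$ has mean $t_i$, so the random
divisor $D=D_1\cdots D_r$ of $n$ satisfies
\[
|\supp(f)|\ge\mathbb{E}[D],\qquad |\supp(\fh)|\ge\mathbb{E}[n/D].
\]

\begin{thebibliography}{9}

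\bibitem{BL} A. Bir\'o and V. F. Lev, Uncertainty in finite planes,
arXiv:1808.07424.

\bibitem{DS} D. L. Donoho and P. B. Stark, Uncertainty principles and
signal recovery, {\it SIAM J. Appl. Math.} {\bf 49} (1989), 906--931.

\bibitem{F} P. E. Frenkel, Simple proof of Chebotarev's theorem on roots
of unity, arXiv:math/0312398.

\bibitem{GGI} D. Goldstein, R. M. Guralnick and I. M. Isaacs,
Inequalities for finite group permutation modules, arXiv:math/0310169.

\bibitem{KPR} F. Krahmer, G. E. Pfander and P. Rashkov, Uncertainty in
time--frequency representations on finite Abelian groups and
applications, arXiv:math/0611493.

\bibitem{M} R. Meshulam, An uncertainty inequality for finite abelian
groups, {\it European J. Combin.} {\bf 27} (2006), 63--67;
arXiv:math/0312407.

\bibitem{Tao} T. Tao, An uncertainty principle for cyclic groups of
prime order, {\it Math. Res. Lett.} {\bf 12} (2005), 121--127.

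\end{thebibliography}

\end{document}
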